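\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\mad}{mad}

\title{Counting in $C_4$-free graphs: large girth and the Petersen graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon, Fox, Sudakov and Zhao asked which graphs are countable, that is, satisfy a sparse counting lemma in $C_4$-free graphs. We generalize their islands-and-bridges theorem and deduce that every graph of sufficiently large girth and maximum average degree at most $3.001$ is countable. We also prove that the $2$-density condition they proposed is necessary. In particular, a regular graph of large girth is countable if and only if its degree is at most $3$. Among graphs of girth at least $5$, maximum average degree below $13/5$ guarantees countability, and this constant is best possible. Finally, the Petersen graph is not countable, which answers one of their questions.
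\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A counting lemma says that a graph contains about as many copies of a fixed graph $F$ as its regular approximation predicts. For sparse graphs this is false in general, and the usual remedy is to work inside a random or pseudorandom graph. Conlon, Fox, Sudakov and Zhao~\cite{CFSZ21} found that for $F=C_5$ it is enough to forbid $4$-cycles, and they drew consequences for Sidon sets and for hypergraphs of large girth. In~\cite{CFSZ22}, they asked which other graphs behave like $C_5$.

\begin{definition}[\cite{CFSZ22}]
A graph $F$ is \emph{countable} if for each $\epsilon>0$ there is $\delta>0$ with the following property. Let $G$ be a $C_4$-free graph on a set $V$ of $n$ vertices and let $H\colon V\times V\to[0,1]$ be symmetric, with
\begin{equation}\label{eq:disc}
\left|\frac{e_G(A,B)}{n^{3/2}}-\frac{e_H(A,B)}{n^2}\right|\le\delta\qquad\text{for all }A,B\subseteq V.
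\end{equation}
Then every family $\bA=(A_v)_{v\in V(F)}$ of subsets of $V$ satisfies
\begin{equation}\label{eq:count}
\frac{\hom_\bA(F,G)}{n^{v(F)-e(F)/2}}\ge\frac{\hom_\bA(F,H)}{n^{v(F)}}-\epsilon.
\end{equation}
Here $e_H(A,B)=\sum_{x\in A,y\in B}H(x,y)$ and $\hom_\bA(F,H)=\sum_{x\in\prod A_v}\prod_{uv\in E(F)}H(x_u,x_v)$, and $G$ is identified with its adjacency matrix.
\end{definition}

It is shown in~\cite{CFSZ22} that countable graphs have girth at least $5$ and satisfy a removal lemma in $C_4$-free graphs. The main theorem there builds countable graphs recursively, by joining disjoint ``islands'' with ``bridges''. No $3$-regular example was given, and the Petersen and dodecahedral graphs were posed as test cases. Both are still listed as open in Conlon's 2026 survey~\cite[Problem 4.6]{Con26}.

Our main result, Theorem~\ref{thm:main}, is a construction that contains the islands-and-bridges theorem as a special case. It applies to graphs with no prescribed structure. Write $\mad(F)$ for the largest average degree of a subgraph of $F$.

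\begin{theorem}\label{thm:girth}
There is an absolute constant $g_0$ such that every graph $F$ with girth at least $g_0$ and $\mad(F)\le 3.001$ is countable.
\end{theorem}

We complement this with two obstructions. Let $P^*$ be the graph formed by the solid edges below. It has $10$ vertices and the $13$ edges $uv$, $ua_i$, $vb_j$, $a_iw_{ij}$, $w_{ij}b_j$ for $i,j\in\{1,2\}$. Adding the dashed edges gives the Petersen graph.
\[
\begin{tikzpicture}[xscale=1.3,yscale=.75,every node/.style={inner sep=1.5pt,font=\small}]
\node (u) at (-3,0) {$u$}; \node (v) at (3,0) {$v$};
\node (a1) at (-2,1) {$a_1$}; \node (a2) at (-2,-1) {$a_2$};
\node (b1) at (2,1) {$b_1$}; \node (b2) at (2,-1) {$b_2$};
\node (w11) at (0,1.8) {$w_{11}$}; \node (w12) at (0,.6) {$w_{12}$};
\node (w21) at (0,-.6) {$w_{21}$}; \node (w22) at (0,-1.8) {$w_{22}$};
\draw (a1)--(u)--(a2) (b1)--(v)--(b2) (u)--(-3,2.4)--(3,2.4)--(v);
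\draw (a1)--(w11)--(b1) (a1)--(w12)--(b2) (a2)--(w21)--(b1) (a2)--(w22)--(b2);
\draw[dashed] (w12)--(w21) (w11) to[bend right=45] (w22);
\end{tikzpicture}
\]

\begin{theorem}\label{thm:neg}
Let $F$ be countable. Then
\begin{enumerate}[(a)]
\item $F$ does not contain $P^*$, so in particular $F$ is not the Petersen graph;
\item every subgraph $F'$ of $F$ with at least three vertices has $e(F')\le 2v(F')-4$.
\end{enumerate}
\end{theorem}

Part (b) was predicted on heuristic grounds in~\cite[Section 6]{CFSZ22}. Together with Theorem~\ref{thm:girth}, it gives the following classification.

\begin{corollary}
A $d$-regular graph of girth at least $g_0$ is countable if and only if $d\le3$.
\end{corollary}

If we assume only that the girth is at least $5$, we can determine exactly which bound on the density guarantees countability.

\begin{theorem}\label{thm:mad}
Every graph $F$ with girth at least $5$ and $\mad(F)<13/5$ is countable.
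\end{theorem}

This is sharp, because $P^*$ has girth $5$ and $\mad(P^*)=13/5$. We do not obtain a full classification. In particular, we do not decide whether the dodecahedral graph is countable, although we show that all of its proper subgraphs are.

\section{Countable graphs}\label{sec:countable}

A \emph{host} is an $n$-vertex $C_4$-free graph with maximum degree at most $2\sqrt n$. We recall two notions from~\cite{CFSZ22}. A graph $L$ is \emph{tame} if $\hom(L,G)=O(n^{v(L)-e(L)/2})$ for all hosts $G$. A graph $J$ is a \emph{connector with ends $I$} if $J$ is countable, $I$ is an independent set in $J$, and the graph $J\vee_IJ$ obtained by identifying two copies of $J$ along $I$ is tame. The $2$-edge path, with its endpoints as ends, is a connector~\cite[Example 2.10]{CFSZ22}. We also use that isolated vertices do not affect countability and that adding a pendant edge preserves it~\cite[Proposition 2.1]{CFSZ22}.

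We need a rooted form of tameness that ignores degenerate homomorphisms.

\begin{definition}
A graph $L$ is \emph{bounded over} $R\subseteq V(L)$ if there is a constant $C$ such that, for every host $G$, each map $R\to V(G)$ extends to at most
\[
Cn^{v(L)-|R|-(e(L)-e(L[R]))/2}
\]
injective homomorphisms $L\to G$. When $R=\emptyset$, we simply call $L$ \emph{bounded}.
\end{definition}

Tame graphs are bounded. In our construction, islands may overlap and a bridge may have several ends on one island. What we ask instead is that the pieces can be removed in some order, each being attached to the remainder at vertices that can be separated from one another.

\begin{theorem}\label{thm:main}
Let $F$ be an edge-disjoint union of countable graphs $P_1,\dots,P_m$. For each $i$, let $I_i\subseteq V(P_i)$ contain all vertices that $P_i$ shares with other pieces. Suppose that each $P_i$ is designated either an \emph{island}, in which case $I_i=V(P_i)$, or a \emph{bridge}, in which case it is a connector with ends $I_i$.

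Let $L_i$ be the graph on $I=I_1\cup\dots\cup I_m$ formed by the edges of the islands $P_j$ with $j>i$. Obtain $L_i^+$ from $L_i$ by making $I_j$ a clique for each bridge $P_j$ with $j>i$. Suppose that for each $i$ there is a set $S_i\subseteq I\setminus I_i$ such that
\begin{enumerate}[(a)]
\item no component of $L_i^+-S_i$ contains two vertices of $I_i$;
\item no edge of $L_i$ joins $I_i$ to $S_i$;
\item $L_i[S_i]$ is bounded and $L_i$ is bounded over $S_i\cup I_i$.
\end{enumerate}
Then $F$ is countable.
\end{theorem}

The proof is in Section~\ref{sec:proof}. The simplest choice of the sets $S_i$ already gives the main theorem of~\cite{CFSZ22}, with ``bounded'' in place of ``tame'' for the islands.

\begin{corollary}\label{cor:islands}
Let $F$ be an edge-disjoint union of vertex-disjoint countable graphs $F_1,\dots,F_k$ and connectors $J_1,\dots,J_\ell$, where $F_1,\dots,F_{k-1}$ are bounded. Suppose that the ends of each $J_j$ are its vertices in $\bigcup F_i$, that at most one of them lies in any $F_i$, and that any two connectors share at most one vertex, which is an end of both. Then $F$ is countable.
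\end{corollary}

\begin{proof}
Order the pieces as $F_k,\dots,F_1,J_1,\dots,J_\ell$ and take $S_i=I\setminus I_i$. Then $I_i$ is independent in $L_i^+$ and meets no edge of $L_i$. The graph $L_i[S_i]$ is a disjoint union of bounded graphs, and any graph is bounded over its whole vertex set.
\end{proof}

To make use of other choices of $S_i$, we need a way to verify boundedness.

\begin{definition}
A \emph{$k$-chain} in a graph $L$ is an induced subgraph consisting of vertex-disjoint cycles $Z_1,\dots,Z_k$ and one edge between $Z_i$ and $Z_{i+1}$ for each $i<k$. It is \emph{cubic} if all its vertices have degree $3$ in $L$. A set $X\subseteq V(L)$ is \emph{peelable} if $L-X$ can be reached from $L$ by a sequence of steps, each deleting from the current graph either a vertex of degree at most $2$ or the vertices of a cubic $3$-chain.
\end{definition}

For example, a connected set of vertices of degree at most $3$ is peelable if one of them has degree at most $2$.

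\begin{proposition}\label{prop:peel}
If $X$ is peelable in $L$, then $L$ is bounded over $V(L)\setminus X$. In particular, $2$-degenerate graphs are bounded.
\end{proposition}

\begin{proof}
The bounds for successive steps multiply, so we consider a single step and fix the images of all vertices outside $X$. Put $\Delta=2\sqrt n$. Two distinct vertices of a host have at most one common neighbor. So a vertex of degree $0$, $1$ or $2$ has at most $n$, $\Delta$ or $1$ possible images, as required.

Now let $X$ span a cubic $3$-chain with joining edges $z_1b$ and $b'z_3$, where $z_i\in Z_i$ and $b,b'\in Z_2$. Exactly $2|X|-2$ edges meet $X$, so we must show that there are $O(n)$ extensions. A \emph{placement} of $Z_i$ is an extension of the fixed map to an injective homomorphism on $L-(X\setminus V(Z_i))$.

Every vertex of $X\setminus\{z_1,b,b',z_3\}$ has a neighbor outside $X$, so its image is determined by that of either neighbor on its cycle. The image of any vertex of $X$ is determined by those of both neighbors on its cycle. Hence a placement of $Z_2$ is determined by the image of $b$, and also by the image of $b'$. For $i\in\{1,3\}$, a placement of $Z_i$ is determined by the image of any one of its vertices, so there are at most $\Delta$ placements.

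Let $Y_i$ be the set of images of $z_i$ in these placements and let $d_i(y)=|N_G(y)\cap Y_i|$. Then
\[
\sum_y d_i(y)^2\le |Y_i|\Delta+|Y_i|^2\le2\Delta^2 .
\]
The number of extensions is at most $\sum d_1(y)d_3(y')$, summed over the images $(y,y')$ of $(b,b')$ in placements of $Z_2$. No value of $y$ or of $y'$ is repeated, so by the Cauchy--Schwarz inequality the sum is at most $2\Delta^2=8n$.
\end{proof}

\begin{definition}
An edge $uv$ of $F$ is \emph{free} if there is a partition $V(F)=S\cup U\cup W$, with $u\in U$ and $v\in W$, such that $uv$ is the only edge between $U$ and $W$, neither $u$ nor $v$ has a neighbor in $S$, the set $(U\cup W)\setminus\{u,v\}$ is peelable in $F$, and $F[S]$ is bounded.
\end{definition}

\begin{corollary}\label{cor:free}
If $uv$ is a free edge of $F$ and $F-uv$ is countable, then $F$ is countable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the islands $P_1=uv$ and $P_2=F-uv$, with $S_1=S$ and $S_2=\emptyset$. Condition (c) follows from Proposition~\ref{prop:peel}.
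\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Let $F$ be a counterexample all of whose proper subgraphs are countable. Then $F$ has minimum degree at least $2$ and no free edge. It is $2$-degenerate, so all its subgraphs are bounded.

We first show that no two vertices of degree $2$ are adjacent. Suppose that $vuwb$ is a path in which $u$ and $w$ have degree $2$. By the girth condition, $v$ and $b$ are distinct and nonadjacent. In $F-\{u,w\}$, repeatedly delete vertices of degree at most $2$ other than $v$ and $b$. If only $v$ and $b$ survive, then $uv$ is free, with $U=\{u,w\}$ and $S=\{b\}$. So something else survives. Let $K$ be the remaining graph with isolated vertices discarded, and put $t=v(K)\ge3$.

If $K$ contains at most one of $v,b$, then it contains a cycle. So $t\ge5$ and $K$ has average degree at least $3-2/t\ge13/5$, a contradiction. If $K$ contains both, then $F[V(K)\cup\{u,w\}]$ has average degree at least $3-4/(t+2)$, so $t\le7$. Graphs of girth at least $5$ on $3,4,5,6,7$ vertices have at most $2,3,5,6,8$ edges, respectively. This contradicts $2e(K)\ge3t-4$.

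Let $B$ be the set of vertices of degree at least $3$. Suppose that $B=B_1\cup B_2$ is a partition into nonempty sets with no edges between them. Let $F_i$ be induced by $B_i$ and the vertices of degree $2$ with both neighbors in $B_i$. The remaining edges form $2$-edge paths from $B_1$ to $B_2$, no two with the same pair of ends. Then $F$ is countable by Corollary~\ref{cor:islands}. Hence $F[B]$ is connected.

Let $m=e(F[B])$ and let $s$ be the number of vertices of degree $2$. We have
\[
2m+2s\ge3|B|\qquad\text{and}\qquad m+2s<\tfrac{13}{10}(|B|+s),
\]
which give $m<5|B|/6$. So $F[B]$ is a tree on at most five vertices. Every such tree has a vertex of degree at most $2$ that is within distance $2$ of all the others. In $F$, this vertex is joined to another vertex of $B$ through a vertex of degree $2$. This creates a cycle of length at most $4$, a contradiction.
\end{proof}

\begin{example}\label{ex:dod}
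Every proper subgraph of the dodecahedral graph $D$ is countable. To describe $D$, let $T$ consist of an edge $pq$ and two paths $paubq$ and $pa'u'b'q$, and let $\bar T$ be a disjoint copy of $T$. For each $x\in\{a,a',b,b'\}$, add a vertex $s_x$ adjacent to $x$ and $\bar x$. Then add the edges $u\bar u$, $u'\bar u'$, $s_as_{a'}$ and $s_bs_{b'}$.

By edge-transitivity, it suffices to consider spanning subgraphs of $D-u'\bar u'$. These are $2$-degenerate. Suppose that $F$ is a minimal one that is not countable. If $F$ contains $u\bar u$, then this edge is free: take $U=V(T)$ and $W=V(\bar T)$, and peel single vertices starting from $u'$ and $\bar u'$. So $u\bar u$ is absent. If $F$ contains $s_as_{a'}$, then this edge is free, with
\[
U=\{s_a,a,\bar a,u,\bar u\},\qquad W=\{s_{a'},a',\bar a',u',\bar u'\}.
\]
So $s_as_{a'}$ is absent, and likewise $s_bs_{b'}$. Up to pendant edges and isolated vertices, $F$ now consists of subgraphs of $T$ and $\bar T$ joined by disjoint $2$-edge paths. It is countable by Theorem~\ref{thm:mad} and Corollary~\ref{cor:islands}, a contradiction.
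\end{example}

\section{Notation and setup}\label{sec:setup}

We follow the notation of~\cite{CFSZ22}. Put $g=\sqrt n\,G$ and $h=H$. Integrals denote averages over variables $x_v\in V$, and $x_S=(x_v)_{v\in S}$. For a graph $P$ and weights $\alpha_v\colon V\to[0,1]$, write
\[
g_P(x)=\prod_{uv\in E(P)}g(x_u,x_v),\qquad d^\alpha x=\prod_v\alpha_v(x_v)\,dx_v,\qquad t^\alpha(P,g)=\int g_P\,d^\alpha x .
\]
Then \eqref{eq:count} reads $t^\alpha(F,g)\ge t^\alpha(F,h)-\epsilon$, where $\alpha_v=1_{A_v}$. By multilinearity, a countable graph satisfies this inequality for all weights with values in $[0,1]$.

In proving that a graph $F$ on $k$ vertices is countable, we may make two assumptions. The first is that $G$ is a host. Indeed, deleting all edges at vertices of degree greater than $2\sqrt n$ preserves \eqref{eq:disc} with $3\delta$ in place of $\delta$~\cite[Lemma 3.1]{CFSZ22}.

The second is that the sets $A_v$ are pairwise disjoint. To see this, color $V$ uniformly at random by the vertices of $F$, and keep in $A_v$ only the vertices of color $v$. If \eqref{eq:count} holds for these sets with error $k^{-k}\epsilon$, then averaging gives \eqref{eq:count} for $\bA$ with both counts restricted to injective maps. The other maps contribute at most $k^2/n$ to the right-hand side, which is acceptable when $n\ge k^2/\epsilon$. For smaller $n$, applying \eqref{eq:disc} to singletons gives $h\le g+\delta n^2$ pointwise, and \eqref{eq:count} follows once $\delta$ is small.

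We also use two standard facts about dense graphs. Let $\|f\|_\square=\max_{A,B\subseteq V}|\int f\,1_{A\times B}|$. The weak regularity lemma~\cite{FK99} gives, for each $\eta>0$, a symmetric $h'\colon V\times V\to[0,1]$ with $\|h-h'\|_\square\le\eta$ that is a step function on a partition of $V$ into at most $N(\eta)$ parts. The dense counting lemma says that if all edge functions and vertex weights take values in $[0,1]$, then replacing $h$ by $h'$ on one edge changes a weighted homomorphism density by at most $\eta$.

\section{Counting lemma proofs}\label{sec:proof}

As in~\cite{CFSZ22}, we truncate the bridges and then exchange the pieces for their dense counterparts one at a time. There are two new points. We fix only the variables in $S_i$ and integrate out the others. We also replace each piece by a step function, so that pieces already treated do not interfere with later separations.

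\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=v(F)$ and $0<\epsilon<1$. Let $G$ be a host and let $\alpha_v=1_{A_v}$, with the $A_v$ pairwise disjoint. Implied constants depend only on $F$ and its decomposition. Put
\[
K_i=\epsilon^{-2^{m-i}},\qquad M_i=\prod_{j>i}K_j=\epsilon K_i .
\]
For an island $P_i$, let $f_i=g_{P_i}$. For a bridge $P_i$, let
\[
\phi_i(x_{I_i})=\int g_{P_i}\,dx_{V(P_i)\setminus I_i},\qquad f_i=g_{P_i}\cdot1[\phi_i\le K_i].
\]
Since $P_i\vee_{I_i}P_i$ is tame, $\int\phi_i^2=O(1)$. So in both cases
\begin{equation}\label{eq:trunc}
0\le f_i\le g_{P_i},\qquad \int(g_{P_i}-f_i)=O(1/K_i).
\end{equation}

\medskip
\emph{Step I. Turning the later pieces into vertex weights.}
\medskip

Fix $i$ and write $S=S_i$. We claim that there are a function $w(x_S)\ge0$ and $[0,1]$-valued weights $\beta=\beta(x_S)$ on $V(P_i)$ such that, for every function $\psi$ of $x_{V(P_i)}$,
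\begin{equation}\label{eq:factor}
\int\psi\prod_{j>i}f_j\,d^\alpha x_{V(F)}=\int w(x_S)\Big(\int\psi\,d^{\beta}x_{V(P_i)}\Big)dx_S,
\qquad\text{and}\qquad \int w=O(M_i).
\end{equation}

On $V(P_i)\setminus I_i$, take $\beta_v=\alpha_v$. Multiply $\prod_{j>i}f_j$ by all the other weights $\alpha_v$ and integrate out the variables outside $S\cup V(P_i)$. Call the result $R(x_S,x_{I_i})$. We compute it by first integrating out the non-end vertices of the bridges $P_j$ with $j\ne i$. For $j>i$ this leaves a function of $x_{I_j}$ bounded by $K_j$, and for $j<i$ it leaves a constant in $[0,1]$. Each factor of the integrand now depends only on a clique of $L_i^+$. So (a) shows that
\[
R(x_S,x_{I_i})=r(x_S)\prod_{v\in I_i}r_v(x_S,x_v)
\]
for some nonnegative functions $r$ and $r_v$. For each $x_S$, rescale every nonzero $r_v(x_S,\cdot)$ to have maximum $1$. This gives the identity in \eqref{eq:factor} with $w(x_S)=\max_{x_{I_i}}R(x_S,x_{I_i})$.

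It remains to bound $w$. We have
\[
R(x_S,x_{I_i})\le M_i\int g_{L_i}\prod_{v\in I}\alpha_v(x_v)\,dx_{I\setminus(S\cup I_i)} .
\]
Only injective homomorphisms contribute, since the $A_v$ are disjoint. By (a) and (b), the graphs $L_i[S\cup I_i]$ and $L_i[S]$ have the same edges. As $L_i$ is bounded over $S\cup I_i$, it follows that $w(x_S)=O(M_in^{e(L_i[S])/2})$. Moreover, $w(x_S)=0$ unless $x_S$ is an injective homomorphism from $L_i[S]$ to $G$. As $L_i[S]$ is bounded, $\int w=O(M_i)$.

This proves the claim. It holds, with the same implied constant, when each $A_v$ is replaced by a subset.

\medskip
\emph{Step II. Replacing the pieces by step functions.}
\medskip

Define recursively
\[
N_i=\prod_{j<i}N(\eta_j),\qquad \eta_i=\frac{\epsilon}{M_iN_i^k}.
\]
Let $h_i$ be a step function with at most $N(\eta_i)$ parts and $\|h-h_i\|_\square\le\eta_i$. Choose $\delta$ so small that each $P_i$ satisfies its counting lemma with error $\eta_i$. By the dense counting lemma,
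\begin{equation}\label{eq:piece}
t^\beta(P_i,g)\ge t^\beta(P_i,h_i)-O(\eta_i)\qquad\text{for all $[0,1]$-valued weights }\beta.
\end{equation}
Set
\[
T_i=\int\prod_{j\le i}(h_j)_{P_j}\prod_{j>i}f_j\,d^\alpha x,\qquad
T_i'=\int\prod_{j<i}(h_j)_{P_j}\cdot g_{P_i}\prod_{j>i}f_j\,d^\alpha x .
\]
Bounding each $h_j$ by $1$ and using \eqref{eq:trunc} and \eqref{eq:factor} with $\psi=g_{P_i}-f_i$, we obtain
\[
0\le T_i'-T_{i-1}=O(M_i/K_i)=O(\epsilon).
\]

Next, split $\prod_vA_v$ into at most $N_i^k$ product sets, on each of which $\prod_{j<i}(h_j)_{P_j}$ is a constant in $[0,1]$. On each of them apply \eqref{eq:factor} with $\psi=g_{P_i}-(h_i)_{P_i}$, followed by \eqref{eq:piece}. Summing gives
\[
T_i'-T_i\ge-O(N_i^kM_i\eta_i)=-O(\epsilon).
\]
Thus $T_{i-1}\ge T_i-O(\epsilon)$ for every $i$. One more application of the dense counting lemma yields
\[
t^\alpha(F,g)\ge T_0\ge T_m-O(\epsilon)\ge t^\alpha(F,h)-O(\epsilon).\qedhere
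\]
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

We prove Theorem~\ref{thm:girth} by finding a free edge. When most vertices have degree $3$, it will be the middle edge of a long chain.

\begin{lemma}\label{lem:chain}
There is a constant $g_1$ such that every graph with maximum degree at most $3$, average degree at least $2.9$ and girth at least $g_1$ contains an $8$-chain.
\end{lemma}

We contract trees of bounded radius, as in work of Thomassen~\cite{Tho83} and Mader~\cite{Mad98}, and we sample at random to obtain an induced subgraph, as in work of K\"uhn and Osthus~\cite{KO04}. See~\cite{GH26,KW26} for closely related results on induced subdivisions in graphs of large girth. The extra requirement here is that the edges joining the cycles may not be subdivided. We use two known results.

\begin{theorem}[Penev, Thomass\'e and Trotignon {\cite[Theorem 2.1]{PTT16}}]\label{thm:ptt}
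Let $k\ge1$. Every graph of minimum degree at least $2k^2$ has a $(k+1)$-connected induced subgraph $\Gamma'$ such that the vertices of $\Gamma'$ with a neighbor outside $\Gamma'$ form a proper subset of $V(\Gamma')$ of size less than $2k^2$.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{TW05}]\label{thm:tw}
In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by $k$ vertex-disjoint paths.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\ell$ be a sufficiently large constant and put $r=3\ell+1$, $R=2r+7$ and $g_1=10R$. Pass to a minimal nonempty induced subgraph $Q$ with $e(Q)\ge1.45\,v(Q)$. Then every nonempty proper subset $Y$ of $V(Q)$ meets more than $1.45|Y|$ edges. Hence $Q$ has minimum degree at least $2$ and contains no path of three vertices of degree $2$.

A \emph{thread} is a path whose ends have degree $3$ and whose inner vertices have degree $2$. An edge is \emph{solid} if both its ends have degree $3$. Suppose that $x$ and $y$ are the ends of a thread and neither lies on a solid edge. The five threads at $x$ or $y$ then have $s\ge5$ inner vertices. Together with $x$ and $y$, these meet only $s+5\le1.45(s+2)$ edges, which is impossible. So every vertex is within distance $4$ of a solid edge.

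\medskip
\emph{Step I. Cells and routes.}
\medskip

Choose a maximal family of solid edges at pairwise distance at least $2r+3$, and call them \emph{centers}. Every vertex is within distance $R$ of a center. Assign each vertex to a nearest center, breaking ties by a fixed order on the centers. This partitions $V(Q)$ into \emph{cells}. A cell contains a shortest path from each of its vertices to its center, and we call the length of this path the \emph{depth} of the vertex. It also contains all vertices within distance $r+1$ of its center. By the girth condition, each cell induces a tree and any two cells are joined by at most one edge. The four vertices of depth $1$ in a cell are its \emph{gates}.

For adjacent cells $A$ and $B$, the \emph{route} from $A$ to $B$ is the shortest path between their centers in the tree $Q[A\cup B]$. Another cell \emph{touches} the route if it contains a neighbor of a vertex on the route. At most $2R+2$ cells do so.

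Fix a gate of a cell $A$. Among any three consecutive vertices of a path, one has degree $3$, so the gate has at least $2^\ell$ descendants of depth $r$. From each of $2^\ell$ such descendants, continue away from the center until leaving $A$. This gives $2^\ell$ routes through the gate.

To each of these routes, associate the set consisting of its final cell and the cells touching it. These $2^\ell$ sets are pairwise disjoint. Indeed, a common cell would give a path between two of the chosen descendants that avoids the vertices of $A$ of depth less than $r$. With the path joining them in $A$, it would form a cycle of length at most $6R+6<g_1$.

\medskip
\emph{Step II. Sampling cells.}
\medskip

Select each cell independently with probability $p=1/(2R+2)$. Call a route from $A$ to $B$ \emph{good} if $B$ is selected and no cell touching the route is selected. This has probability at least $p(1-p)^{2R+2}\ge p/4$, independently for the $2^\ell$ routes chosen through a given gate.

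Put $D=2^\ell p/8$. By Chernoff's inequality, the probability that fewer than $D$ of these routes are good is at most $e^{-D/4}$. This event depends only on cells within distance $O(\ell)$ of the gate, so it is independent of the corresponding events for all but $2^{O(\ell)}$ gates. Since $D=\Omega(2^\ell/\ell)$, the Lov\'asz local lemma gives a selection in which every gate of every cell has at least $D$ good routes.

Let $\Gamma$ be the graph on the selected cells in which two cells are joined if they are adjacent and no selected cell touches their route. Every vertex of $\Gamma$ has at least $D$ neighbors through each of its gates.

\medskip
\emph{Step III. Linking the gates.}
\medskip

Apply Theorem~\ref{thm:ptt} to $\Gamma$ with $k=150$. Some vertex of $\Gamma'$ has all its neighbors in $\Gamma'$, so $v(\Gamma')>D$. As $D$ is large, there are seven such vertices $A_1,\dots,A_7$. Let $u_iv_i$ be the center of $A_i$. For each of the $28$ gates of these cells, choose a neighbor in $\Gamma$ through that gate, so that the chosen cells are distinct and different from $A_1,\dots,A_7$.

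Pair the two gates adjacent to $u_1$ with each other, and do the same at $v_7$. For $i\le6$, match the two gates adjacent to $v_i$ with the two adjacent to $u_{i+1}$. This gives $14$ pairs. The graph $\Gamma'-\{A_1,\dots,A_7\}$ is $140$-connected, so by Theorem~\ref{thm:tw} it contains disjoint paths joining the corresponding pairs of chosen cells. Extend each path at both ends to the appropriate $A_i$.

The \emph{lift} of an extended path is the set of vertices on the routes of its edges or in the centers of its inner cells, with all $u_i$ and $v_i$ removed. Each lift is connected and contains exactly two of the $28$ gates, namely its own pair.

Distinct lifts are disjoint and have no edge between them. To see this, let $x$ and $y$ belong to distinct lifts. If they are in the same cell, then this cell is some $A_i$ and they descend from different gates, so they are distinct and nonadjacent. Suppose instead that they are adjacent and lie in different cells $A$ and $B$. Then neither is in a center, so each lies on a route used by its lift. Both cells are selected and no selected cell touches these routes, so both routes join $A$ to $B$. But the extended paths are edge-disjoint, a contradiction.

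Finally, take a shortest path within each lift between its two gates. These $14$ paths and the seven edges $u_iv_i$ span an $8$-chain.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $K$ be a graph on $t\ge1$ vertices with girth at least $g_1$ and average degree at most $3.001$. Let $R$ be a set of at most $0.004t$ vertices that contains all vertices of degree at most $2$. Then $K$ has a cubic $8$-chain disjoint from $R$.
\end{lemma}

\begin{proof}
The sum of $\deg(x)-3$ over the vertices of degree at least $4$ is at most $0.001t+3|R|\le0.013t$. So there are at most $0.013t$ such vertices, and their degrees sum to at most $0.052t$. Let $Y$ be the set of vertices of degree $3$ outside $R$. Then $|Y|\ge0.983t$, and at most $0.052t+3|R|<0.1|Y|$ edges leave $Y$. Apply Lemma~\ref{lem:chain} to $K[Y]$.
\end{proof}

When many vertices have degree at most $2$, we use a different structure. Call a nonempty set $U\subseteq V(F)$ \emph{loose} if it can be ordered so that, when its vertices are deleted from $F$ in this order, each has degree at most $2$ at the time of its deletion and the last has degree at most $1$.

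\begin{lemma}\label{lem:loose}
There is a constant $C_0$ such that the following holds. If $F$ has $t$ vertices, average degree at most $3.001$ and more than $0.004t$ vertices of degree at most $2$, then $F$ has a loose set of size at most $C_0$.
\end{lemma}

\begin{proof}
Put $\Delta=8000$ and $F_0=F$. Let $X_j$ be the set of vertices of $F_j$ with degree at most $2$ in $F_j$ and at most $\Delta$ in $F$, and let $F_{j+1}=F_j-X_j$. Write $\rho_j=3v(F_j)-2e(F_j)$.

Suppose that, for each $j\le1001$, the set $X_j$ is independent and all its vertices have degree exactly $2$ in $F_j$. Then $\rho_{j+1}=\rho_j+|X_j|$, so $\rho_j\ge\rho_1\ge0.003t$ for $1\le j\le1001$. Fewer than $0.0004t$ vertices have degree greater than $\Delta$ in $F$, so
\[
\rho_j=\sum_{x\in V(F_j)}\big(3-\deg_{F_j}(x)\big)\le|X_j|+0.002t.
\]
Thus the disjoint sets $X_1,\dots,X_{1001}$ each have size at least $0.001t$, which is impossible.

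Hence, for some $j\le1001$, the set $X_j$ contains either a vertex $u$ of degree at most $1$ in $F_j$ or two adjacent vertices $u,u'$. Let $U$ consist of this vertex or pair and all vertices reachable from it by a path along which the index of the set $X_i$ strictly decreases. Ordering $U$ by index, with $u$ last, shows that it is loose. Its size is at most $2\Delta^{1002}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $g_0>\max(g_1,501C_0)$. Let $F$ be a counterexample all of whose proper subgraphs are countable. Then $F$ has no isolated vertex and, by Corollary~\ref{cor:free}, no free edge. By Lemma~\ref{lem:cubic} with $R=\emptyset$, every nonempty subgraph of $F$ has a vertex of degree at most $2$ or a cubic $3$-chain. So every subgraph of $F$ is bounded, by Proposition~\ref{prop:peel}.

Suppose first that at most $0.004\,v(F)$ vertices have degree at most $2$. Lemma~\ref{lem:cubic} gives a cubic $8$-chain $Z_1,\dots,Z_8$. Let $U$ and $W$ be the vertex sets of its first and last four cycles, and let $uv$ be the edge between them. All neighbors of $u$ and $v$ lie in the chain. We can peel $U\setminus\{u\}$ by deleting the $3$-chain $Z_1,Z_2,Z_3$ and then the path $Z_4-u$, which by then has a vertex of degree $2$. The same applies to $W\setminus\{v\}$. So $uv$ is free, a contradiction.

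Otherwise, let $U$ be a smallest loose set, with last vertex $u$. By Lemma~\ref{lem:loose}, $|U|\le C_0$. The component of $u$ in $F[U]$ is also loose, so $F[U]$ is connected. If all neighbors of $u$ were in $U$, then the vertices preceding its last neighbor, followed by $u$, would form a smaller loose set. So $u$ has exactly one neighbor $v$ outside $U$.

Let $R$ be the set of vertices outside $U$ with a neighbor in $U$. At most $2|U|$ edges meet $U$, so $|R|\le2C_0$. Starting from $F-U$, perform peeling steps that avoid $R$ for as long as possible, and let $K$ be the resulting graph. By Lemma~\ref{lem:cubic}, $v(K)<250|R|\le500C_0$. Hence $F[U\cup V(K)]$ is a forest.

Since $F[U]$ is connected, each component of $K$ sends at most one edge to $U$, and so contains at most one vertex of $R$. But each component is a tree whose vertices outside $R$ have degree at least $3$. Therefore $V(K)=R$ and $K$ has no edges.

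Put $S=R\setminus\{v\}$ and $W=V(F)\setminus(U\cup S)$. Then $uv$ is the only edge between $U$ and $W$, and neither $u$ nor $v$ has a neighbor in $S$. The set $U\setminus\{u\}$ is peelable because $U$ is loose. The set $W\setminus\{v\}$ has no neighbor in $U$, so it can then be peeled by the steps that produced $K$. Again $uv$ is free, a contradiction.
\end{proof}

\section{Graphs that are not countable}\label{sec:neg}

Our counterexamples place a point--line incidence graph along each edge of $F$, in coordinates that vary from edge to edge. Restricting one coordinate to a Bohr set removes all $4$-cycles.

\begin{lemma}\label{lem:host}
Let $F$ be a graph and $C$ a constant. Suppose that, for infinitely many primes $p$, we can assign to each edge $ab$ of some subgraph of $F$ an equation
\begin{equation}\label{eq:edge}
y_a\pm y_b=q_{ab}(x_a,x_b),
\end{equation}
where $q_{ab}$ is a quadratic form over $\FF_p$ with nonzero $x_ax_b$-coefficient. Suppose also that there are at most $C$ nonzero linear forms in $x=(x_a)$ such that every solution $(x,y)$ of this system over $\FF_p$ makes one of them vanish. Then $F$ is not countable.
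\end{lemma}

\begin{proof}
We may assume that $F$ is $C_4$-free~\cite[Remark 1.6]{CFSZ22}. Give each remaining edge the equation $y_a+y_b=x_ax_b$. Let $k=v(F)$ and let $p$ be large. For each ordered pair of adjacent vertices, write \eqref{eq:edge} as
\[
y_a=d_{ab}x_a^2+c_{ab}x_ax_b+(\text{a function of }x_b,y_b),\qquad c_{ab}\ne0.
\]
Add to the given linear forms all differences $x_a-x_b$ with $a\ne b$ and, for each path $bab'$ in $F$, the form $2(d_{ab}-d_{ab'})x_a+c_{ab}x_b-c_{ab'}x_{b'}$. We now have at most $N$ nonzero forms, where $N$ is independent of $p$.

For $z\in\FF_p$, let $\|z\|$ be the distance from $z/p$ to the nearest integer. Put $\theta=1/(4N)$. By the union bound, some $\xi\in\FF_p^{V(F)}$ has $\|\lambda(\xi)\|>\theta$ for all our forms $\lambda$. Let $B$ be the set of $z\in\FF_p$ such that $\|\tau z\|\le\theta/(k+4)$ whenever $\tau$ is a coefficient of one of the forms or one of the numbers $d_{ab}-d_{ab'}$. By the pigeonhole principle, $|B|\ge\gamma p$ for some $\gamma>0$ independent of $p$.

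Put $X_a=\xi_a+B$. By the triangle inequality, none of our forms vanishes on $\prod X_a$. In particular, the $X_a$ are disjoint. For the same reason, each path $bab'$ satisfies
\begin{equation}\label{eq:nonzero}
(d_{ab}-d_{ab'})(x+x')+c_{ab}x_b-c_{ab'}x_{b'}\ne0\qquad(x,x'\in X_a,\ x_b\in X_b,\ x_{b'}\in X_{b'}).
\end{equation}

Let $V=\FF_p^2$, so $n=p^2$, and let $A_a=X_a\times\FF_p$. For each edge $ab$ of $F$, join $(x_a,y_a)\in A_a$ to $(x_b,y_b)\in A_b$ in $G$ when \eqref{eq:edge} holds. Let $H$ be $1$ on $A_a\times A_b$ for all adjacent $a,b$ and $0$ elsewhere. Then
\[
\hom_\bA(F,G)=0\qquad\text{and}\qquad\hom_\bA(F,H)\ge\gamma^kn^k.
\]
It remains to check that $G$ is $C_4$-free and satisfies \eqref{eq:disc} with $\delta=o(1)$.

Since $F$ is $C_4$-free, a $4$-cycle in $G$ would have two opposite vertices $(x,y)\ne(x',y')$ in the same set $A_a$. A common neighbor $(x_b,y_b)\in A_b$ satisfies
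\[
y-y'=(x-x')\big(d_{ab}(x+x')+c_{ab}x_b\big).
\]
So $x\ne x'$, and $x_b$ and $y_b$ are determined. Common neighbors in two different sets $A_b$ and $A_{b'}$ would contradict \eqref{eq:nonzero}. Hence $G$ is $C_4$-free.

Finally, consider the bipartite graph defined by \eqref{eq:edge} between two full copies of $\FF_p^2$. It is $p$-regular. Two distinct vertices on the same side have one common neighbor if their first coordinates differ and none otherwise. So its second singular value is $\sqrt p$. By the expander mixing lemma, it has $|Y||Y'|/p+O(p^{5/2})$ edges between any sets $Y$ and $Y'$ on opposite sides. Summing over the edges of $F$ gives \eqref{eq:disc} with $\delta=O(p^{-1/2})$.
\end{proof}

For $P^*$, we exploit the fact that a certain $2\times2$ matrix of point--line pairings has rank one. This is the relation behind the coherent tiles of Fomin and Pylyavskyy~\cite{FP23}. We choose equations that force incompatible quadratic characters on its entries. For other uses of quadratic residues in excluding configurations, see~\cite{GS22}.

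\begin{proof}[Proof of Theorem~\ref{thm:neg}]
(a) Suppose that $F$ contains $P^*$, and let $p\equiv3\pmod4$. Give each edge $st$ among $uv$, $ua_i$, $vb_j$ the equation $y_s+y_t=x_sx_t$. For $a=a_i$ and $b=b_j$, the alternating sum of the equations along the path $auvb$ gives
\begin{equation}\label{eq:rank}
x_ax_b-y_a-y_b=(x_a-x_v)(x_b-x_u).
\end{equation}
Let $\sigma_{11}=-1$ and $\sigma_{12}=\sigma_{21}=\sigma_{22}=1$. With $w=w_{ij}$ and $\sigma=\sigma_{ij}$, give the edges $aw$ and $bw$ the equations
\[
y_a-y_w=-\sigma(x_a+x_w)^2,\qquad y_b+y_w=-\sigma x_b^2/4-x_bx_w .
\]
Adding them and using \eqref{eq:rank}, we find that
\[
(x_{a_i}-x_v)(x_{b_j}-x_u)=\sigma_{ij}\big(x_{a_i}+x_{w_{ij}}+\sigma_{ij}x_{b_j}/2\big)^2 .
\]
The product of these four equations has the form $\Pi^2=-z^2$, where
\[
\Pi=(x_{a_1}-x_v)(x_{a_2}-x_v)(x_{b_1}-x_u)(x_{b_2}-x_u).
\]
Since $-1$ is not a square in $\FF_p$, every solution has $\Pi=0$. By Lemma~\ref{lem:host}, $F$ is not countable.

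(b) Suppose that $F'\subseteq F$ has vertex set $\{1,\dots,k\}$, with $k\ge3$, and has $m\ge2k-3$ edges. For $c\in(\FF_p^*)^{E(F')}$, consider the equations
\[
y_a-y_b=c_{ab}(x_a-x_b)^2\qquad(ab\in E(F'),\ a<b).
\]
Call $(x,y)$ \emph{normalized} if the $x_a$ are distinct, $x_1=y_1=0$ and $x_2=1$. There are at most $p^{2k-3}$ normalized vectors, and each solves the system for at most one $c$. For large $p$ we have $p^{2k-3}<2(p-1)^m$, so some $c$ admits at most one normalized solution. Fix this $c$. Let $\rho$ be the value of $x_3$ in the normalized solution, or $0$ if there is none.

The system is invariant under the maps $(x_a,y_a)\mapsto(\lambda x_a+\mu,\lambda^2y_a+\nu)$ with $\lambda\ne0$. Any solution with distinct $x_a$ can be normalized by such a map. So every solution has either $x_a=x_b$ for some $a\ne b$, or $x_3-x_1=\rho(x_2-x_1)$. By Lemma~\ref{lem:host}, $F$ is not countable.
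\end{proof}

\begin{remark}\label{rem:heawood}
The Heawood graph, which is $3$-regular of girth $6$, is not countable either. Give every edge the equation $y_a+y_b=x_ax_b$. A solution with distinct $x_a$ would realize the Fano plane by seven points and seven lines over $\FF_p$, which is impossible for odd $p$. So Lemma~\ref{lem:host} applies.
\end{remark}

\section{Concluding remarks}

\subsection*{The threshold for large girth}
Let $d^*$ be the supremum of those $d$ for which all graphs $F$ with $\mad(F)\le d$ and sufficiently large girth are countable. Theorems~\ref{thm:girth} and~\ref{thm:neg} give $3.001\le d^*\le4$. We have not optimized the lower bound, whose point is that $d^*>3$. Is $d^*=4$? Our value of $g_0$ is also very large. For $3$-regular graphs, Remark~\ref{rem:heawood} shows that girth $6$ is not enough, but we know of no obstruction of girth $7$.

\subsection*{The dodecahedral graph}
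By Example~\ref{ex:dod}, the dodecahedral graph is either countable or a minimal graph that is not. It has no free edge. Indeed, in a $3$-regular graph each side of a free edge must contain a $3$-chain, and at girth $5$ this takes at least $30$ vertices. So Corollary~\ref{cor:free} cannot settle this case, which remains open.

\begin{thebibliography}{99}

\bibitem{Con26} D. Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{CFSZ21} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, \emph{The regularity method for graphs with few $4$-cycles}, J. Lond. Math. Soc. \textbf{104} (2021), 2376--2401.

\bibitem{CFSZ22} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, \emph{Which graphs can be counted in $C_4$-free graphs?}, Pure Appl. Math. Q. \textbf{18} (2022), 2413--2432. Numbering follows arXiv:2106.03261.

\bibitem{FP23} S. Fomin and P. Pylyavskyy, \emph{Incidences and tilings}, arXiv:2305.07728.

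\bibitem{FK99} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GH26} A. Gir\~ao and Z. Hunter, \emph{Induced subdivisions of $K_{d+1}$ in graphs of high girth}, arXiv:2603.09521.

\bibitem{GS22} L. Gishboliner and A. Shapira, \emph{Constructing dense grid-free linear $3$-graphs}, arXiv:2010.14469.

\bibitem{KW26} P. Kuang and Y. Wang, \emph{Induced subdivisions in graphs of large girth}, arXiv:2605.17218.

\bibitem{KO04} D. K\"uhn and D. Osthus, \emph{Induced subdivisions in $K_{s,s}$-free graphs of large average degree}, Combinatorica \textbf{24} (2004), 287--304.

\bibitem{Mad98} W. Mader, \emph{Topological subgraphs in graphs of large girth}, Combinatorica \textbf{18} (1998), 405--412.

\bibitem{PTT16} I. Penev, S. Thomass\'e and N. Trotignon, \emph{Isolating highly connected induced subgraphs}, SIAM J. Discrete Math. \textbf{30} (2016), 592--619; arXiv:1406.1671.

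\bibitem{TW05} R. Thomas and P. Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. \textbf{26} (2005), 309--324.

\bibitem{Tho83} C. Thomassen, \emph{Girth in graphs}, J. Combin. Theory Ser. B \textbf{35} (1983), 129--141.

\end{thebibliography}

\end{document}
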